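\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,mathrsfs}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{subsection}

\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\ord}{ord}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\VV}{\mathbb{V}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
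\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\sD}{\mathscr{D}}
\newcommand{\sL}{\mathscr{L}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\barfp}{\overline{\mathfrak{p}}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\fG}{\mathfrak{G}}
\newcommand{\fN}{\mathfrak{N}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\rgamma}{\mathbf{R}\Gamma}
\newcommand{\cyc}{\chi_{\rm cyc}}
\newcommand{\ETNC}{{\rm ETNC}}

\begin{document}

\title[The equivariant Tamagawa number conjecture for anticyclotomic twists]{On the equivariant Tamagawa number conjecture for anticyclotomic twists of modular forms}
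\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $K$ be an imaginary quadratic field of any class number, $f$ a newform of even weight on $\Gamma_0(N)$, $\chi$ an anticyclotomic Hecke character of $K$, and $L/K$ a subextension of a ring class field. Let $p$ be an odd prime. Suppose that the primes dividing $pN$ and the primes at which $\chi$ or $L/K$ ramifies split in $K$. We study the equivariant Tamagawa number conjecture for $f\otimes\chi$ over $L/K$ in analytic rank zero. We prove unconditionally that the zeta element is integral, with no hypothesis on the reduction at $p$ or on the residual representation, and that the rest of the conjecture depends only on the data modulo $p$. We prove the whole conjecture when $p$ is an Eisenstein prime and, if $2$ splits in $K$, for semistable elliptic curves with good reduction at $p$. These results extend a conditional theorem of Sano.
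\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background}

The Tamagawa number conjecture of Bloch and Kato \cite{BK}, in its equivariant form \cite{BF}, builds a zeta element from the $L$-values of a motive and predicts that it is a basis of the determinant of an integral Galois cohomology complex. The prediction has two halves. That the zeta element lies in the determinant is an upper bound for Selmer groups, and that it generates is the matching lower bound.

Sano \cite{sano} considered the central value $L(f,\chi^{-1},r)$ of a newform $f$ of weight $2r$ and level $N$, twisted by an anticyclotomic Hecke character $\chi$ of an imaginary quadratic field $K$ in which the primes dividing $pN$ split. When this value is non-zero, he derived the non-equivariant conjecture from the Iwasawa main conjecture for the Bertolini-Darmon-Prasanna (BDP) $p$-adic $L$-function \cite[Thm.~1.1]{sano}. His theorem requires that $K$ have class number one, that $p\nmid N$, and that $\chi$ be a crystalline character of the anticyclotomic $\ZZ_p$-extension. It yields an unconditional statement for semistable elliptic curves $E$ when $p$ is non-anomalous and $E[p]$ is surjective and ramified at every prime dividing $N$ \cite[Cor.~1.4]{sano}.

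We remove the restrictions on the class number, on the level at $p$ and on the behaviour of $\chi$ at $p$. We also pass to the equivariant conjecture, and prove a large part of it without assuming any main conjecture.

\subsection{Main results}

Let $p$ be an odd prime and $K$ any imaginary quadratic field, of discriminant $-D_K$. Let $f=\sum a_nq^n\in S_{2r}(\Gamma_0(N))$ be a normalized newform and $\chi$ an anticyclotomic Hecke character of infinity type $(j,-j)$. Let $L/K$ be a subextension of a ring class field and $G:=\Gal(L/K)$. We make two assumptions throughout.
\begin{itemize}
\item[(spl)] The primes dividing $pN$, and the primes above which $\chi$ or $L/K$ ramifies, split in $K$.
\item[(nv)] $L(f,\chi^{-1}\psi^{-1},r)\neq0$ for every character $\psi$ of $G$.
\end{itemize}
The sign of the functional equation then forces $|j|\geq r$, and after complex conjugation we may take $j\geq r$. Any power of $p$ may divide $N$ and the conductors of $\chi$ and $L/K$.

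We write $\ETNC(f,\chi,L)$ for the $p$-part of the equivariant conjecture for $M_f(r)\otimes\chi$ over $L/K$ (Conjecture \ref{ETNC}). Let $\overline\rho_f$ be the semisimplified reduction of $V_f(r)$, and $\overline\chi$ the reduction of the $p$-adic avatar of $\chi$.

\begin{theorem}\label{main1}\
\begin{itemize}
\item[(i)] The Bloch-Kato Selmer groups in $\ETNC(f,\chi,L)$ vanish, and the zeta element lies in the integral determinant.
\item[(ii)] Suppose that for each character $\psi$ of $G$ there is one pair $(f',\chi')$ as above, of any weight, such that $\overline\rho_{f'}\simeq\overline\rho_f$, $\overline{\chi'}=\overline{\chi\psi}$ and $\ETNC(f',\chi',K)$ is true. Then $\ETNC(f,\chi,L)$ is true.
\item[(iii)] Suppose that $\overline\chi=1$ and $G$ is a $p$-group. Then $\ETNC(f,\chi,L)$ follows from the BDP main conjecture for any one newform $f'$ of level prime to $p$ which satisfies {\rm (spl)} and $\overline\rho_{f'}\simeq\overline\rho_f$.
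\end{itemize}
\end{theorem}

Sano's theorem is a special case of (iii), with $L=K$ and $f'=f$.

\begin{theorem}\label{main2}
$\ETNC(f,\chi,L)$ is true, for all $\chi$ and $L$ as above, in each of the following cases:
\begin{itemize}
\item[(a)] $\overline\rho_f$ is reducible;
\item[(b)] $\overline\rho_f\simeq\overline\rho_{f_0}$ for a newform $f_0\in S_2(\Gamma_0(N_0))$, where $N_0$ is square-free and prime to $p$, and the primes dividing $2N_0$ split in $K$.
\end{itemize}
\end{theorem}

For elliptic curves we obtain statements with no hypothesis on $E[p]$.

\begin{corollary}\label{cor1}
Let $f$ correspond to an elliptic curve $E/\QQ$ with good reduction at $p$. Then $\ETNC(f,\chi,L)$ is true if either
\begin{itemize}
\item[(i)] $E$ is semistable and $2$ splits in $K$; or
\item[(ii)] $p>3$ is ordinary for $E$, $D_K>3$ is odd, $\overline\chi=1$ and $G$ is a $p$-group.
\end{itemize}
\end{corollary}

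\begin{corollary}\label{cor2}
Fix $f$ and $\chi$ with $j>r$. Then $\ETNC(f,\chi,K)$ is true for all but finitely many primes $p$ split in $K$.
\end{corollary}

\begin{remark}
We do not prove the conjecture in full. For a general irreducible $\overline\rho_f$ the lower bound remains open here, although Theorem \ref{main1} reduces it to a single $L$-value for each pair $(\overline\rho,\overline\chi)$. The conditions in Theorem \ref{main2}(b) come from the Eisenstein congruence theorem of Castella-Liu-Wan \cite{CLW}, on which that case rests.
\end{remark}

\subsection{Idea of the proof}

We work over a local ring $\cA$ which parametrizes modular deformations of $\overline\rho_f$ together with deformations of $\overline\chi$. It carries a square-root $p$-adic $L$-function $\sL$ and the determinant $\sD$ of a Selmer complex. The main step is the divisibility
$$\sL^2=g\cdot\sD\qquad\text{with }g\in\cA.$$
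Local epsilon elements then show, as in \cite{sano}, that the zeta element is a specialization of $g$ times a basis. Since $\cA$ is local, one specialization decides whether $g$ is a unit.

Heegner points are available only at the points of $\cA$ given by a form of weight two and a character of finite order. These points are Zariski dense, but inequalities on a dense set do not imply a divisibility. We therefore add a variable $X$, obtained as a limit of tamely ramified ring class characters, and choose it so that $\sD(X)$ is non-zero modulo the maximal ideal of $\cA$. Weierstrass division of $\sL(X)^2$ by $\sD(X)$ leaves a remainder in $\cA[X]$. Heegner points show that the remainder vanishes on a dense set, so it is zero. At each point of that set we may invert $p$, which is why no residual hypothesis and no norm-compatible family at $p$ is needed.

\subsection{Related topics}

\subsubsection{Main conjectures}
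For $p\nmid N$, upper bounds for anticyclotomic Selmer groups in higher weight are proved, under various hypotheses, in \cite{CH}, \cite{KO} and \cite{LZ}. Cases of the BDP main conjecture at ordinary primes are proved in \cite{BCS} and \cite{LPV}, and at ordinary Eisenstein primes in \cite{CGLS} and \cite{KY}. Our comparison with the Katz $p$-adic $L$-function follows the idea of \cite{CGLS}. Castella and Sano \cite{CS} study an equivariant Heegner point main conjecture. Propagating a main conjecture along congruences goes back to Greenberg-Vatsal \cite{GV}, and Fouquet-Wan \cite{FW} do so over universal deformation rings in the cyclotomic setting.

\subsubsection{Auxiliary primes}
The argument of \S\S\ref{sec tame}--\ref{sec div} is a variant of Kolyvagin's method. Limits of auxiliary primes along an ultrafilter were brought into anticyclotomic Iwasawa theory by Sweeting \cite{sweeting}. A tame deformation also occurs in the Selmer converse announced in \cite{OAI} (see \cite{notes}), and Euler system arguments without a big image hypothesis are developed in \cite{nobig}. We use no result of these papers, and claim no novelty for the limit formalism.

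\subsection{General notation}

We keep the conventions of \cite{sano}. An embedding $\iota_p$ of $\overline\QQ\subset\CC$ into $\CC_p$ singles out a prime $\fp$ of $K$. Complex conjugation is $c$, and ${\rm Fr}_v$ is an arithmetic Frobenius. The trace of ${\rm Fr}_\ell^{-1}$ on $V_f$ is $a_\ell$. A Hecke character of infinity type $(k,l)$ sends $(\alpha)$ to $\alpha^k\overline\alpha^l$ when $\alpha\equiv1$ modulo its conductor, and is identified with its $p$-adic avatar. For $v\nmid p$ we put $P_v(X):=\det(1-{\rm Fr}_v^{-1}\mid X^{I_v})$.

We write $F$ for a finite extension of $\QQ_p$, enlarged when convenient, with ring of integers $\cO$, uniformizer $\varpi$ and residue field $\FF$. We put $\cW:=\widehat\ZZ_p^{\rm ur}$. A \emph{coefficient ring} is a complete Noetherian local ring with finite residue field of characteristic $p$. The notation $a\sim b$ means equality up to a unit of the ring in question.

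Let $S$ be a finite set of primes split in $K$, containing those in (spl), and so large that the places above it generate the class group. We use $S$ also for these places. Let $K_S$ be the maximal extension of $K$ unramified outside $S$, with group $G_{K,S}$. Choose a set $\Sigma\ni\fp$ containing one place above each prime of $S$. It determines an embedding of $K$ in $\prod_{\ell\in S}\QQ_\ell$. Put $\ZZ_S:=\prod_{\ell\in S}\ZZ_\ell$. Let $\cG$ be the Galois group over $K$ of the union of the ring class fields of conductor supported in $S$, and $\Gamma\simeq\ZZ_p$ its anticyclotomic quotient. The map $G_K\to G_{\QQ,S}$ is surjective, because $K/\QQ$ ramifies at a prime outside $S$.

\section{Statement of the main results}

\subsection{The equivariant Tamagawa number conjecture}\label{sec ETNC}

Let $\cF\supset K$ be a sufficiently large number field with completion $F$. Consider the motive $\cM:=M_f(r)\otimes M(\chi)\otimes h^0(\Spec L)$ over $K$, with coefficients in $\cF[G]$; see \cite[Chap.~I]{scha} for $M(\chi)$. For a stable lattice $T_f\subset V_f$ put
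$$T:=T_f(r)\otimes\chi^{-1}\otimes\cO[G],\qquad V:=T[1/p],$$
where $\sigma\in G_K$ acts on $\cO[G]$ as $\sigma^{-1}$. The $p$-adic realization of $\cM$ is $V^\ast(1)$. If $e_\psi$ is the idempotent of $\psi$, then $L_S(\cM,0)=\sum_\psi L_S(f,\chi^{-1}\psi^{-1},r)e_\psi$.

By purity, no local $L$-factor of $V$ or $V^\ast(1)$ has a pole at $0$. Thus $H^0(K_v,V)=H^2(K_v,V)=0$ for $v\in S$, and $H^1(K_v,V)=0$ for $v\nmid p$. Since $j\geq r$, we have $H^1_f(K_\fp,V)=0$ and $H^1_f(K_{\barfp},V)=H^1(K_{\barfp},V)$. If $H^1_f(K,V)=H^1_f(K,V^\ast(1))=0$, Poitou-Tate duality gives an isomorphism
$$\vartheta:=\exp^\ast\circ{\rm loc}_\fp:\ {\det}^{-1}_{F[G]}\rgamma(G_{K,S},V)={\bigwedge}^2_{F[G]}H^1(G_{K,S},V)\xrightarrow{\sim}{\bigwedge}^2_{F[G]}D_{{\rm dR},\fp}(V).$$
Choose an $\cF[G]$-basis $\gamma$ of $\bigwedge^2H_B(\cM)^+$ which generates $\bigwedge^2_{\cO[G]}T^\ast(1)$, and a basis $\delta$ of the second exterior power of the tangent space. The period map sends $\gamma$ to $\Omega_{\gamma,\delta}\delta$ with $\Omega_{\gamma,\delta}\in\CC[G]^\times$. The ratio $L_S(\cM,0)/\Omega_{\gamma,\delta}$ is algebraic by Shimura's theorem, so we may suppose that it lies in $\cF[G]$. The \emph{zeta element} $\fz$ is defined by
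$$\vartheta(\fz)=\frac{L_S(\cM,0)}{\Omega_{\gamma,\delta}}\cdot\delta^\ast.$$

\begin{conjecture}[$\ETNC(f,\chi,L)$]\label{ETNC}
We have $H^1_f(K,V)=H^1_f(K,V^\ast(1))=0$, and $\fz$ is a basis of ${\det}^{-1}_{\cO[G]}\rgamma(G_{K,S},T)$.
\end{conjecture}

This is \cite[Conj.~4]{BF} for $(\cM,\cO[G])$, and for $L=K$ it is \cite[Conj.~2.3]{sano}. The fractional ideal measuring the position of $\fz$ does not depend on $S$, $T_f$, $\gamma$ or $\delta$.

\subsection{The Iwasawa main conjecture}

\subsubsection{Selmer complexes}
Let $R$ be a coefficient ring and $T$ a finite free $R$-module with a continuous action of $G_{K,S}$. Put
$$\rgamma_\Sigma(T):={\rm Cone}\Bigl(\rgamma(G_{K,S},T)\to\bigoplus_{v\in\Sigma}\rgamma(K_v,T)\Bigr)[-1].$$
The main case is $T=\rho\otimes\chi^{-1}$, where $\rho:G_{\QQ,S}\to{\rm GL}_2(R)$ has determinant $\cyc$ and $\chi:\cG\to R^\times$. The determinant pairing $\langle\,,\rangle$ then identifies $T^\ast(1)$ with $\rho\otimes\chi$. A cochain $a$ with values in $T$ gives a cochain $a^c(\sigma,\ldots):=\rho(c)a(c\sigma c,\ldots)$ with values in $T^\ast(1)$.

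\begin{lemma}\label{lem sel}\
\begin{itemize}
\item[(i)] $\rgamma_\Sigma(T)$ is represented by a complex $[R^s\xrightarrow{\Delta}R^s]$ in degrees $1$ and $2$, with $s=\dim H^1_\Sigma(T/\fm_RT)$. Up to a unit, $\sD_\Sigma(T):=\det\Delta$ is well defined and commutes with base change.
\item[(ii)] If $T=\rho\otimes\chi^{-1}$, the matrix $\Delta$ can be chosen alternating.
\item[(iii)] If $T=\rho\otimes\chi^{-1}$ and $u\notin S$ is a split place, then $\sD_{\Sigma\cup\{u\}}(T)\sim P_u(T)^2\sD_\Sigma(T)$.
\end{itemize}
\end{lemma}

\begin{proof}
The complex is perfect and commutes with base change \cite[Prop.~1.6.5]{FK}. Its Euler characteristic is zero, because $\Sigma$ contains exactly one place above $p$. It is dual, in degree $3$, to $\rgamma_{S\setminus\Sigma}(T^\ast(1))$. Both $\Sigma$ and $S\setminus\Sigma$ are non-empty, so modulo $\fm_R$ there is no cohomology in degrees $0$ and $3$. A minimal model gives (i).

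In (ii), the duality becomes the perfect pairing $(a,b)\mapsto{\rm tr}(a\cup b^c)$ of $\rgamma_\Sigma(T)$ with itself. The cup product is graded commutative up to homotopy \cite[Chap.~6]{nek}, the trace is invariant under $c$, and $\langle\,,\rangle$ is alternating. So the pairing is skew-symmetric up to homotopy, and as $p$ is odd we may make it skew-symmetric on a minimal model $[C^1\to C^2]$. It identifies $C^2$ with $(C^1)^\ast$, and $(a,\Delta b)=(\Delta a,b)=-(b,\Delta a)$ for $a,b\in C^1$.

For (iii), view $\rgamma_\Sigma(T)$ as having unramified conditions at $u$ and $\overline u$. Making the condition at $u$ strict extends the complex by $[T\xrightarrow{1-{\rm Fr}_u^{-1}}T]$. Dropping the condition at $\overline u$ extends it by $[T(-1)\xrightarrow{1-{\rm Fr}_{\overline u}}T(-1)]$. Both pieces lie in degrees $1,2$, and their determinants are $P_u(T)$ and $P_{\overline u}(T^\ast(1))=P_u(T)$.
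\end{proof}

\begin{remark}\label{rem euler}
Part (i) holds for any finite $S$ and any $\Sigma\subset S$ containing $\fp$ but not $\barfp$. The computation in (iii) also applies at a ramified place $v\nmid p$ when $T$ is locally an unramified twist of a fixed $\cO$-lattice. After inverting $p$, passing from the unramified condition to the strict one multiplies the determinant by $P_v(T)$, and dropping the condition multiplies it by $P_v(T^\ast(1))$. Over an Iwasawa algebra in which ${\rm Fr}_v$ has infinite order there is no need to invert $p$, since the torsion of $H^1(I_v,T)$ contributes a pseudo-null module.
\end{remark}

\subsubsection{The $p$-adic $L$-function}
We recall the construction of \cite{BDP}, \cite{CH} in a form which treats all primes of $S$ alike. For $M\geq5$ let $X_\mu(M)$ be the smooth curve over $\ZZ$ classifying generalized elliptic curves with an embedding of $\mu_M$ \cite[\S9.3]{DI}. Let $\VV$ be the ring of $p$-adic modular functions, that is, the $p$-adic completion of the union of the rings of functions on the formal schemes $X_\mu(M)^{\wedge}_p$, for $M$ supported in $S$ and divisible by $p$.

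The following facts are standard; see \cite{katz}. The $q$-expansion is injective on $\VV/p$. The ring $\VV$ contains the classical forms with integral expansion. It carries diamond operators $\langle a\rangle$ for $a\in\ZZ_S^\times$, which record both weight and character, and operators $\theta=q\,d/dq$ and $V_\ell:q\mapsto q^\ell$. For $\Phi=\sum b_nq^n\in\VV\widehat\otimes R$ and a character $\phi:\ZZ_S^\times\to R^\times$, the twist $\Phi_\phi:=\sum_{(n,S)=1}\phi(n)b_nq^n$ lies in $\VV\widehat\otimes R$, and twisting multiplies the diamond character by $\phi^2$.

Given $\rho$, define $\Phi(\rho)=\sum b_nq^n$ by $\sum b_nn^{-s}=\prod_{\ell\notin S}\det(1-\ell^{-s}\rho({\rm Fr}_\ell^{-1}))^{-1}$. We call $\rho$ \emph{modular} if $\Phi(\rho)$ lies in $\VV\widehat\otimes R$ and has trivial diamond character. For example $T_f(r)$ is modular, with $b_n=a_nn^{-r}$ for $n$ prime to $S$.

Let $A$ be an elliptic curve with complex multiplication by $\cO_K$. Isomorphisms $\mu_{\ell^\infty}\simeq A[v^\infty]$ for $v\in\Sigma$ give a compatible system $\bx$ of points of the $X_\mu(M)(\cW)$. By the theory of complex multiplication, $\bx$ is defined over an abelian extension of $K$ unramified outside $\overline\Sigma$, and
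$$\sigma_{(\alpha)}\bx=\langle\overline\alpha\rangle^{-1}\bx,\qquad{\rm Fr}_v\bx=V_\ell\bx\quad(v\in\Sigma,\ v\mid\ell),$$
where $\sigma_{(\alpha)}$ is the Artin symbol. Given $\chi:\cG\to R^\times$, define $\phi=\phi_\chi$ on $\ZZ_S^\times$ by $\chi(\sigma_{(\alpha)})=\phi(\alpha/\overline\alpha)$. Regard $\phi$ as a character of $G_{\QQ,S}$ with $\phi({\rm Fr}_\ell)=\phi(\ell)$, and put $\eta:=\chi^{-1}\phi$. Then $\eta(\sigma_{(\alpha)})=\phi(\overline\alpha)^2$, so $\eta$ is unramified at $\Sigma$. If $\Phi$ has diamond character $\phi^2$, the sum over the Galois group of the Hilbert class field
$$\Per_\chi(\Phi):=\sum_{\sigma\in\Gal(K[1]/K)}\eta(\sigma)\Phi(\sigma\bx)\in R\widehat\otimes\cW$$
does not depend on the lifts of the $\sigma$. We define
$$\sL_\Sigma(\rho,\chi):=\Per_\chi(\Phi(\rho)_\phi).$$
The Frobenius of $\cW$ multiplies this element by $\eta({\rm Fr}_\fp)^{-1}$. By Lang's theorem some unit of $R\widehat\otimes\cW$ has the same property. Dividing by it, we regard $\sL_\Sigma$ as an element of $R$, defined up to $R^\times$.

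We have $\Per_\chi(V_\ell\Phi)=\eta({\rm Fr}_v)^{-1}\Per_\chi(\Phi)$. Hence removing the terms with $\ell\mid n$ from an eigenform multiplies $\Per_\chi$ by the Euler factor of $\rho\otimes\chi^{-1}$ at the place of $\Sigma$ above $\ell$. In particular,
\begin{equation}\label{euler}
\sL_{\Sigma\cup\{u\}}(\rho,\chi)\sim P_u(\rho\otimes\chi^{-1})\,\sL_\Sigma(\rho,\chi).
\end{equation}

Let $\gamma_A\in H_1(A(\CC),\ZZ)$ generate $T_p(A)$ over $\cO_K\otimes\ZZ_p$. Let $\omega_A$ be a differential over $\overline\QQ$ which generates the invariant differentials of $A/\cW$, and put $\Omega_\infty:=\int_{\gamma_A}\omega_A$. For $X=V_f(r)\otimes\chi^{-1}$ let
$$\gamma_v(f,\chi):=\epsilon_v(X)\,L_v(X^\ast(1),0)/L_v(X,0)$$
be the local gamma factor, for the standard additive character. It is finite and non-zero. We quote Waldspurger's formula in the following explicit form.

\begin{proposition}[{\cite[\S\S2--3]{hsieh}; see also \cite[Thm.~5.4]{BDP}}]\label{interp}
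Fix $f$, $\Sigma$ and $j\geq r$. There are $C\in\cO_{\CC_p}^\times$ and $\varsigma\in\cG$ such that, for every Hecke character $\chi$ of type $(j,-j)$ which factors through $\cG$,
$$\sL_\Sigma(T_f(r),\chi)^2=C\chi(\varsigma)\,\Gamma(j+r)\Gamma(j-r+1)\prod_{v\in\Sigma}\gamma_v(f,\chi)\cdot\frac{L_S(f,\chi^{-1},r)}{\Omega_\infty^{4j}(2\pi i)^{1-2j}}.$$
\end{proposition}

Here $\sL_\Sigma$ is the sum $\Per_\chi$ itself. To match it with the references, write $\phi(a)=\phi_0(a)a_p^j$ with $\phi_0$ of finite order. Then $\Phi(\rho)_\phi=\theta^{j-r}f_{\phi_0}$, and at CM points $\theta$ agrees with the Maass-Shimura operator. So, up to CM periods, $\sL_\Sigma$ is the toric period of a vector whose Kirillov function at each $\ell\in S$ is a character of $\ZZ_\ell^\times$ extended by zero. In the formula for the square of this period, the term at $\ell$ is the product of the two zeta integrals in the local functional equation. The first is $1$, so the product is $\gamma_v$.

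\subsubsection{The universal statement}

\begin{proposition}\label{family}
Put $\overline\rho:=\overline\rho_f$. There is a modular lift $\rho$ of $\overline\rho$ to a coefficient $\cO$-algebra $R$ with the following properties.
\begin{itemize}
\item[(i)] Call $R\to\overline\ZZ_p$ a weight two point if it turns $\rho$ into a lattice in $V_{f'}(1)$ for a newform $f'$ of weight two. An element of $R$ which vanishes at all weight two points is zero.
\item[(ii)] Let $\rho_1$ be a modular representation over $\cO$ with semisimplified reduction $\overline\rho$, which over $F$ is absolutely irreducible or a sum of two characters. After enlarging $\cO$, it is isogenous to a specialization of $\rho$.
\end{itemize}
\end{proposition}

Fix a character $\overline\chi:\cG\to\FF^\times$, and let $\cG_p$ be the maximal pro-$p$ quotient of $\cG$. The local ring $\cA:=R[[\cG_p]]$ carries $\rho$ and the universal lift of $\overline\chi$. Let $\sD,\sL\in\cA$ be the corresponding elements $\sD_\Sigma$ and $\sL_\Sigma$.

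\begin{theorem}\label{thm div}
There is $g=g(\overline\rho,\overline\chi)\in\cA$ such that $\sL^2=g\sD$.
\end{theorem}

The main conjecture over $\cA$ is the assertion that $g$ is a unit. Choose $T_f$ as in Proposition \ref{family}(ii). Each local factor of $\cO[G]$ then receives a map from the ring $\cA$ of some pair $(\overline\rho,\overline{\chi\psi})$. Let $g_T\in\cO[G]$ be the element whose components are the images of the $g(\overline\rho,\overline{\chi\psi})$.

\begin{theorem}\label{thm descent}
In the setting of \S\ref{sec ETNC} we have $H^1_f(K,V)=H^1_f(K,V^\ast(1))=0$ and
$$\cO[G]\cdot\fz=g_T\cdot{\det}^{-1}_{\cO[G]}\rgamma(G_{K,S},T).$$
\end{theorem}

\begin{theorem}\label{thm unit}
In cases {\rm (a)} and {\rm (b)} of Theorem \ref{main2}, $g(\overline\rho,\overline\chi)$ is a unit for every $\overline\chi$. {\rm (}In case {\rm (b)} we take $S$ to contain the primes dividing $N_0$.{\rm )}
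\end{theorem}

\section{Proof}

We prove Proposition \ref{family} in \S\ref{sec family}, Theorem \ref{thm div} in \S\S\ref{sec tame}--\ref{sec div}, Theorem \ref{thm descent} in \S\ref{sec descent}, and Theorem \ref{thm unit} in \S\S\ref{sec eis}--\ref{sec ss}. The statements of the introduction are deduced in \S\ref{sec end}.

\subsection{The universal family}\label{sec family}

\begin{proof}[Proof of Proposition \ref{family}]
We consider representations of $G_{\QQ,S}$ with determinant $\cyc$. If $\overline\rho$ is irreducible, let $\widetilde R$ be its universal deformation ring. Otherwise let $\widetilde R$ be the universal ring for lifts of the diagonal representation $\overline\rho$ with $\rho(c)={\rm diag}(1,-1)$. In the second case, every representation over $\cO$ with semisimplified reduction $\overline\rho$ is isogenous to such a lift after enlarging $\cO$: diagonalize $c$ and rescale one basis vector.

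Let $R$ be the quotient of $\widetilde R$ by the intersection of the kernels of its weight two points, so that (i) holds. Let $\TT\subset R$ be the closed subalgebra generated by traces. It is the inverse limit of its images $\TT'$ in finite products of weight two points. The series $\Phi(\rho)$ lies in $\VV\otimes\TT'[1/p]$ and has coefficients in $\TT'$, so it lies in $\VV\otimes\TT'$. Hence $\rho$ is modular.

For $\rho_1$ as in (ii), $\theta\Phi(\rho_1)$ is a $p$-adic eigenform of weight two and of some tame level $M$. It is cuspidal, being in the image of $\theta$. Cusp forms of weight two on the groups $\Gamma_1(Mp^n)$ are dense in the $p$-adic cusp forms of tame level $M$, by the density theorem \cite[\S3.2]{hidabook} and the independence of the Hecke algebra from the weight \cite[\S3]{hidahecke}. So $\rho_1$ defines a character of a local factor $\fh$ of the completed algebra generated by $T_\ell$ and the nebentypus operators $[\ell]$, $\ell\notin S$, on these classical forms. This character is trivial on the $[\ell]$. They therefore lie in $1+\fm_\fh$ and have unique square roots there. Twisting each eigenform of $\fh$ by the inverse square root of its nebentypus gives a weight two point. We obtain a map $\TT\to\fh$ sending ${\rm tr}\,\rho({\rm Fr}_\ell^{-1})$ to $\ell^{-1}[\ell]^{-1/2}T_\ell$, and hence a map $\lambda:\TT\to\cO$ with $\lambda({\rm tr}\,\rho)={\rm tr}\,\rho_1$. If $\overline\rho$ is irreducible, then $R=\TT$ and we are done.

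Suppose that $\overline\rho$ is reducible. The ring $\widetilde R$ is topologically generated by finitely many diagonal entries, upper right entries $\beta_i$ and lower left entries $\beta'_i$. Diagonal entries and products $\beta_i\beta_l'$ are polynomials in traces over $\ZZ[1/2]$, because $\rho(c)$ is diagonal. Let $h$ be a power series in the generators which vanishes at all weight two points. Write $h=\sum_{k\in\ZZ}h_k$, grading by the degree in the $\beta_i$ minus the degree in the $\beta_i'$. Conjugating a weight two point by ${\rm diag}(a,1)$ gives $\sum a^kh_k=0$ at that point for all $a\in\overline\ZZ_p^\times$, so each $h_k$ vanishes there.

For $k\geq0$, the element $h_k\beta_i'^k$ is a convergent series in traces, and it is zero in $\TT$. Applying $\lambda$, we see that it vanishes at $\rho_1$. If $\rho_1$ is irreducible, some $\beta_i'(\rho_1)$ is non-zero and so $h_k(\rho_1)=0$; the case $k<0$ is symmetric. If $\rho_1$ is diagonal, then $h(\rho_1)=h_0(\rho_1)=0$. In both cases $\rho_1$ factors through $R$.
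\end{proof}

\subsection{Tame deformations}\label{sec tame}

Fix compatible roots of unity $\zeta_{p^n}$. An element $\sigma\in G_K$ fixing $\mu_{p^n}$ has a Kummer character $K^\times\to\ZZ/p^n$, which sends $\alpha$ to the logarithm of $\sigma(\alpha^{1/p^n})/\alpha^{1/p^n}$ to the base $\zeta_{p^n}$. Since $\mu_p\not\subset K$, an element of $K^\times$ which is a $p$-th power in $K^{\rm ab}$ is a $p$-th power in $K$. We can therefore fix $\sigma_0\in G_K$ which is trivial on $\mu_{p^\infty}$, non-trivial in $\Gamma$, and has Kummer character $\sum_{v\in\Sigma}\ord_v$ on $S$-units.

An \emph{auxiliary prime} is a sequence $u=(u_n)_{n\geq1}$ of places of $\overline\QQ$, lying above split primes $\ell_n\notin S$ with $\ell_n\equiv1\pmod{p^n}$, such that ${\rm Fr}_{u_n}\to\sigma_0$ in $G_{K,S}$. We write $\overline u$ for the conjugate sequence. The power residue symbol at $u_n$ is a map $\log_u$ from local units onto $\ZZ/p^n$, and on global elements it is the Kummer character of ${\rm Fr}_{u_n}$.

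A \emph{tame system} $\Psi$ in the variables $x_1,\ldots,x_d$ consists of non-empty finite sets $Q_1,\ldots,Q_d$ of auxiliary primes, with distinct residue characteristics for each $n$, and of ring class characters $\lambda_{i,n}:G_K\to\ZZ/p^n$. We require $\lambda_{i,n}$ to be surjective on inertia at $u_n$ and $\overline u_n$ for $u\in Q_i$, and unramified elsewhere. Put
$$\cA_\Psi:=\cA[[x_1,\ldots,x_d]],\qquad\Psi_n:=\prod_i(1+x_i)^{\lambda_{i,n}}\pmod{(p,x_1,\ldots,x_d)^n}.$$
Let $S_n$ and $\Sigma_n$ be obtained from $S$ and $\Sigma$ by adding the $\ell_n$ and the $u_n$.

We start from a system with $d=2$, in which each $Q_i$ has one element $u$, chosen so that ${\rm Fr}_{u_n}=\sigma_0$ on the $p^n$-th roots of $S$-units. Define $\lambda_{i,n}$ to be $\log_u(\alpha/\overline\alpha)$ on $(\cO_K\otimes\ZZ_{\ell_n})^\times$, to be $-\ord_v$ on $K_v^\times$ for $v\in\Sigma$, and to be $\ord_v$ for $v\in\overline\Sigma$. This kills $S$-units, so it defines an id\`ele class character because $S$ generates the class group. All tame systems below extend this \emph{initial system}.

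Fix a non-principal ultrafilter $\cU$ on the positive integers. Apply Lemma \ref{lem sel} to $(\rho,\chi\Psi_n,\Sigma_n)$, where $(\rho,\chi)$ is the pair over $\cA$. The sizes of the matrices are bounded, since $\#S_n$ is constant. Lift them to the compact ring $\cA_\Psi$ and take the limit along $\cU$. This gives an alternating matrix $\Delta_\Psi$, of some size $s_\Psi$. Put $\sD_\Psi:=\det\Delta_\Psi$, and define $\sL_\Psi\in\cA_\Psi$ in the same way as the limit of $\sL_{\Sigma_n}(\rho,\chi\Psi_n)$. If $\Psi'$ extends $\Psi$ by new variables $y$, then Lemma \ref{lem sel}(iii) and (\ref{euler}) give
\begin{equation}\label{forget}
\sD_{\Psi'}|_{y=0}\sim\sD_\Psi\prod_{u\text{ new}}P_u^2,\qquad\sL_{\Psi'}|_{y=0}\sim\sL_\Psi\prod_{u\text{ new}}P_u.
\end{equation}
Here $P_u$ is the limit of the Euler factors at $u_n$; for $u\in Q_i$ it is defined modulo $x_i$. Formula (\ref{forget}) also holds for the empty system $\Psi$. When all variables are zero, every $P_u$ becomes
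$$P_0:=\det(1-\sigma_0^{-1}\mid\rho\otimes\chi^{-1})\in\cA.$$

We need cohomology in the limit as well. Let $\cA_\Psi\to R'$ be a local map to a coefficient ring with maximal ideal $\fm$, and put $T':=R'^2$. For $n\geq m$, the group $G_{K,S_n}$ acts on $T'/\fm^m$ through $\rho\otimes(\chi\Psi_n)^{-1}$. Using ultraproducts of cochain complexes, put
$$C^\bullet(T'):=\varprojlim_m\prod\nolimits_\cU C^\bullet(G_{K,S_n},T'/\fm^m).$$
Define local complexes and Selmer complexes in the same way. For fixed $m$ the cohomology groups have order bounded in $n$. Hence cohomology commutes with both limits, and local duality, the reciprocity law and the Poitou-Tate sequence remain valid. At $v\in S$ we recover ordinary Galois cohomology, since modulo $\fm^m$ the local representation is the same for $\cU$-almost all $n$. The limit of the complexes $\rgamma_{\Sigma_n}$ is represented by $\Delta_\Psi$. A limit cochain is represented by a sequence of locally constant functions, and is determined by its values on the group $\fG:=\prod_nG_K$.

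A \emph{point} is a local map $\cA_\Psi\to\cO_k$, where $k$ is a local field of characteristic $0$ or $p$. We write $W:=T'\otimes k$ and $H^i(W):=H^i(C^\bullet(T'))\otimes k$. We call the point \emph{good} if
\begin{itemize}
\item $\rho\otimes k$ is absolutely irreducible or a sum of two characters;
\item $H^0(K_v,W)=0$ for $v\mid p$;
\item some $x_i$ is non-zero in $k$;
\item for each $i$ and each $u\in Q_i$, one of $x_i$ and $P_u$ is non-zero in $k$.
\end{itemize}
The last condition kills $H^0$ and $H^2$ at $u$ and $\overline u$, and hence all local cohomology there. Let $\Sel(W)\subset H^1(W)$ be the space of classes which are trivial at $\fp$ and unramified at the places of $S$ prime to $p$.

\begin{lemma}\label{parity}
At a good point, $\dim\Sel(W)\equiv s_\Psi\pmod2$.
\end{lemma}

\begin{proof}
The form $\sum_v\inv_v(a\cup b^c)$ on $\bigoplus_{v\in S}H^1(K_v,W)$ is symmetric and non-degenerate. The image $Z$ of $H^1(W)$ is Lagrangian by Poitou-Tate duality. So are
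$$X:=\bigoplus_{v\in\overline\Sigma}H^1(K_v,W),\qquad Y:=H^1(K_{\barfp},W)\oplus\bigoplus_{v\in S,\,v\nmid p}H^1_{\rm ur}(K_v,W).$$
Lagrangians of a quadratic space fall into two families, whence
$$\dim X\cap Z+\dim Y\cap Z\equiv\dim Y/(X\cap Y)=\sum_{v\in\Sigma}\dim H^0(K_v,W)=:h\pmod2.$$
If $e$ is the dimension of the kernel of $H^1(W)\to Z$, then $\dim\Sel(W)=e+\dim Y\cap Z$, while the kernel of $\Delta_\Psi$ over $k$ has dimension $e+\dim X\cap Z+h$. The latter is congruent to $s_\Psi$ because $\Delta_\Psi$ is alternating.
\end{proof}

\subsection{A reciprocity law}

Fix a good point and put $H:=H^1(W)$. If $W$ is irreducible, let $\mathcal B$ be the space of all alternating forms on $H$. If $W=W_1\oplus W_2$, let $\mathcal B$ be the space of those for which $H^1(W_1)$ and $H^1(W_2)$ are isotropic.

\begin{proposition}\label{key}
There are forms $B_1,\ldots,B_m$ spanning $\mathcal B$, and an extension $\Psi'$ of $\Psi$ by variables $y_1,\ldots,y_m$, with the following properties.
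\begin{itemize}
\item[(i)] The new characters vanish on the decomposition groups at $S$ and at the old auxiliary primes, and $P_u\neq0$ in $k$ for each new $u$. In particular the point with $y=0$ is good for $\Psi'$, and $H$ is unchanged.
\item[(ii)] Let $a,b\in H$ satisfy $\inv_v(a\cup b^c)=0$ for all $v\in S$. Let $t\in\cO_k^m$, and suppose that $a+\varepsilon a'$ is a cocycle for the deformation $y=\varepsilon t$ of $W$, where $\varepsilon^2=0$. Then
$$\sum_{v\in S}\inv_v(a'\cup b^c)=\sum_it_iB_i(a,b).$$
The same holds over any finite extension of $k$.
\end{itemize}
\end{proposition}

By (i), the cochain $a'$ in (ii) is a cocycle at each $v\in S$, so the left side makes sense.

\begin{proof}
\emph{Step 1: the forms.} Choose $i$ with $x_i\neq0$, and let $\iota\in\fG$ be a sequence of inertia elements at a prime of $Q_i$ on which $\lambda_{i,n}=1$. It is trivial on $K_S$. It acts on $W$ and $W^\ast(1)$ by the scalars $(1+x_i)^{\mp1}$, which differ from each other and from $1$. Let $\fN\subset\fG$ be the group of sequences $\tau$ fixing $K_S$ with $\lim\Psi_n(\tau_n)=1$ in $k$. It acts trivially on $W$, and $\iota$ is central in $\fG/\fN$. Hence $H^1(\fG/\fN,W)=0$, and $H$ injects into $\Hom(\fN,W)$. The same holds for $W^\ast(1)$.

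Evaluating $a$ and $a^c$ gives a $\fG$-equivariant homomorphism
$$\fN\to\Hom(H,W)\oplus\Hom(H,W^\ast(1)).$$
Suppose that $W$ is irreducible. Then $W$ and $W^\ast(1)$ are absolutely irreducible and not isomorphic, so by the injectivity above the image spans the target over $k$. If $W=W_1\oplus W_2$, the four characters involved are distinct. The image then spans the maps which send $H^1(W_l)$ to $W_l$ in the first summand and to its conjugate in the second, for $l=1,2$.

For $\tau_1,\tau_2\in\fN$ put
$$[a,b]:=\langle a(\tau_1),b^c(\tau_2)\rangle-\langle a(\tau_2),b^c(\tau_1)\rangle,\qquad B_{\tau_1,\tau_2}(a,b):=[a,b]-[b,a].$$
This expression is bilinear in the images of $\tau_1$ and $\tau_2$. Replace those images by $(\xi_1\otimes w_1,0)$ and $(0,\xi_2\otimes w_2)$, where $\xi_1,\xi_2\in H^\ast$ and $\langle w_1,w_2\rangle=1$; in the split case take $\xi_l\in H^1(W_l)^\ast$. The result is $\xi_1\wedge\xi_2$. So the forms $B_{\tau_1,\tau_2}$ span $\mathcal B$, and we choose $m$ pairs whose forms span it.

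\emph{Step 2: the primes.} One of $\sigma_0,\sigma_0\iota,\sigma_0\iota^2$ has no eigenvalue $1$ on $W$; call it $\sigma$. Each class in $H$ has a unique representative with $a(\sigma)=0$, and we use these representatives. On the kernel of the map $H\otimes H\to H^2(k(1))$, $a\otimes b\mapsto a\cup b^c$, choose linearly a cochain $e$ whose coboundary is the cup product. A pair as in (ii) lies in this kernel, since all its local invariants vanish and $S$ generates the class group.

For the $i$-th chosen pair let $\tau$ be the commutator $\tau_1\tau_2\tau_1^{-1}\tau_2^{-1}$. For each $n$ take a finite Galois extension of $\QQ$ through which the $n$-th terms of all these cochains and representations factor. Let it also contain the $p^n$-th roots of all $S_n$-units, and the $n$-th member of a tower exhausting $K_S$. By Chebotarev's theorem, there are new places $u_n$ and $u'_n$ whose Frobenius elements on this field are $\sigma_n$ and $\sigma_n\tau_n$. They form auxiliary primes, and $P_u=P_{u'}=\det(1-\sigma^{-1}\mid W)\neq0$.

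As $\tau_n$ is a commutator of elements fixing $\mu_{p^n}$, the two Frobenius elements have the same Kummer character on $S_n$-units. Hence
$$\log_{u'}(\alpha/\overline\alpha)-\log_u(\alpha/\overline\alpha)$$
defines a ring class character, ramified only at the four new places and trivial at those of $S_n$. We attach it to the variable $y_i$. This proves (i); the space $H$ is unchanged because $W$ has no local cohomology at the new places.

\emph{Step 3: the formula.} Let $\lambda$ be the combination of the new characters with coefficients $t_i$. Then $da'=\lambda\cup a$ and $de=a\cup b^c$, so
$$a'\cup b^c+\lambda\cup e$$
is a $2$-cocycle with values in $k(1)$. The sum of its local invariants is zero. At $v\in S$ the invariant is $\inv_v(a'\cup b^c)$, and at the old auxiliary primes it is zero.

Consider the four places attached to $y_i$. The cocycles $a$ and $b$ vanish on $\sigma$ and on $\sigma\tau$. So $a$ restricts to the zero cochain at $u,u'$, and $b^c$ restricts to the zero cochain at $\overline u,\overline u'$. At all four places, $e$ is therefore an unramified cocycle. The term $a'\cup b^c$ is zero at $\overline u,\overline u'$. At $u,u'$ it is a product of cocycles, and has trivial class because $W$ has no local cohomology.

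It remains to pair $\lambda$ with the unramified class $e$. On units, $\log_u(\alpha/\overline\alpha)=\log_u\alpha+\log_{\overline u}\alpha$, since $c$ inverts $\zeta_{p^n}$. By local class field theory the four places contribute, up to a universal sign,
$$t_i\bigl(e(\sigma\tau)-e(\sigma)+e(c\sigma\tau c)-e(c\sigma c)\bigr)=t_i\bigl(e(\tau)+e(c\tau c)\bigr).$$
For the equality we used that $b^c$ vanishes on commutators of $\fN$. On $\fN$ we have
$$e(\tau_1\tau_2)=e(\tau_1)+e(\tau_2)-\langle a(\tau_1),b^c(\tau_2)\rangle,$$
so $e(\tau)=-[a,b]$. Since $\det\rho(c)=-1$ and $\langle\,,\rangle$ is alternating, the same identity gives $e(c\tau c)=[b,a]$. This proves (ii) with $B_i=\pm B_{\tau_1,\tau_2}$. All choices extend linearly to a larger field $k$.
\end{proof}

\begin{corollary}\label{bock}
Suppose that $\sum t_iB_i$ is non-degenerate on $\Sel(W)$. Then no non-zero $a\in\Sel(W)$ extends to a cocycle $a+\varepsilon a'$ for $y=\varepsilon t$ with $a'$ trivial at $\fp$ and unramified at the places of $S$ prime to $p$.
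\end{corollary}

\begin{proof}
For $b\in\Sel(W)$, the class $b^c$ is trivial at $\barfp$ and unramified away from $p$. So Proposition \ref{key}(ii) applies, and its left side is zero for every such $b$.
\end{proof}

\subsection{Heegner points}

Let $z:\cA\to\cO$ be given by a weight two point $f'$ and a character $\chi'$ of finite order. Put $V_z:=V_{f'}(1)\otimes\chi'^{-1}$, and let $h$ be the newform attached to $f'\otimes\phi_{\chi'}$, of level $M$. We call $z$ \emph{classical} if
$$P_0(z)\neq0,\qquad V_z^{I_v}=0\ \text{ for }v\mid p,\qquad p^2\mid M,\qquad a_p(h)=0.$$
The inertia group at $\fp$ and the element $\sigma_0$ each generate an open subgroup of $\cG_p$. So for given $f'$ these conditions exclude only finitely many $\chi'$. By Proposition \ref{family}(i), an element of $\cA$ which vanishes at all classical points is zero. In particular, $P_0$ is not a zero divisor.

Fix a classical $z$ and a tame system $\Psi$. Put $\cR:=\cO[[x_1,\ldots,x_d]]$ and
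$$P_z:=\prod_{v\in\Sigma\setminus\{\fp\}}P_v(V_z\otimes\Psi^{-1})\in\cR.$$
By purity $P_z$ has non-zero constant term.

\begin{proposition}\label{heeg}
The quotient $\sL'_\Psi:=\sL_\Psi(z)/P_z$ lies in $\cR$. If it is non-zero at a good point of characteristic zero above $z$, then $\Sel(W)=0$ at that point.
\end{proposition}

\begin{proof}
Write $\phi,\eta$ for the characters attached to $\chi'$. Let $J$ be the quotient of the Jacobian of $X_\mu(M)_\QQ$ attached to $h$, changed by an isogeny so that the integers of the Hecke field act. Tensor products with $J$ are taken over that ring. The Eichler-Shimura relation gives $V_pJ\otimes F\simeq V_{f'}(1)\otimes\phi^{-1}$, so $V_z\simeq V_pJ\otimes F(\eta)$.

\emph{Step 1: the logarithm.} Put $\Theta:=\theta^{-1}h$, and let $\log_h$ be the logarithm of $J$ attached to $h\,dq/q$. We claim, as in \cite{BDP}, that
\begin{equation}\label{log}
\log_h(\by-\infty)=\Theta(\by)\qquad\text{for }\by\in X_\mu(M)(\cW).
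\end{equation}
The smooth scheme $X_\mu(M)$ maps to the N\'eron model of $J$. So both sides are analytic on each residue disc, and they have the same differential. Their difference is thus constant on each disc. Both sides are killed by $U_p$, because $a_p(h)=0$ and $U_p\infty=p\infty$. The $p$ points of $U_p\by$ lie in one disc, the Frobenius preimage of the disc of $\by$. So $p$ times each constant is zero, which proves (\ref{log}).

\emph{Step 2: the points.} Fix $n$. Let $m$ be the product of the primes in $S_n\setminus S$, and $\phi_n$ the character of $(\ZZ/m)^\times$ attached to $\Psi_n$. Put
$$\sL'_n:=\Per_{\chi'\Psi_n}\Bigl(\sum_{(l,m)=1}\phi_n(l)a_l(h)l^{-1}q^l\Bigr).$$
Removing the terms with $l$ not prime to $S$ turns this into $\sL_{\Sigma_n}$. As in (\ref{euler}), in the limit it multiplies the sum by $P_z$. So $\sL'_\Psi\sim\lim\sL'_n$ lies in $\cR$.

For $\zeta\in\mu_m$ let $\pi_\zeta:X_\mu(Mm^2)\to X_\mu(M)$ be the map given by $q\mapsto\zeta q$. It is defined over $\ZZ[1/m,\zeta]$. For Galois elements $\sigma$ and diamond operators $\langle a\rangle$, comparing $q$-expansions gives $\sigma\pi_\zeta=\pi_{\sigma\zeta}\sigma$ and $\pi_\zeta\langle a\rangle=\langle a\rangle\pi_{\zeta^{a^2}}$. Take $\zeta$ primitive and put $\by:=\pi_\zeta\bx$.

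Fix a ray class field $K_1$, independent of $n$ and with modulus supported in $\overline\Sigma$ and divisible by $\barfp$, over which $\eta$ is trivial and $\bx\in X_\mu(M)$ is rational. If $\alpha\equiv1$ for this modulus, then $\sigma_{(\alpha)}\by=\pi_{\zeta^{\alpha/\overline\alpha}}\bx$. So $\by$ is defined over an abelian extension $L_n/K$ with $\Gal(L_n/K_1)=(\ZZ/m)^\times$, and $L_n/K_1$ is unramified outside $m$. Expand in $q$ and sum first over $(\ZZ/m)^\times$. This gives
\begin{equation}\label{sum}
\sum_{\sigma\in\Gal(L_n/K)}\eta\Psi_n^{-1}(\sigma)\,\Theta(\sigma\by)=[K_1:K[1]]\cdot\Bigl(\sum_{a\in(\ZZ/m)^\times}\phi_n^{-1}(a)\zeta^a\Bigr)\cdot\sL'_n.
\end{equation}
The terms $q^l$ with $(l,m)\neq1$ disappear, because their coefficients are multiples of some $((1+x_i)^{p^n}-1)/x_i\in(p,x_i)^n$. The Gauss sum in (\ref{sum}) is a unit, being $\pm1$ modulo the radical.

\emph{Step 3: the classes.} The Euler factor of $h$ at $p$ is trivial, so the identity component of the special fibre of the N\'eron model is unipotent. Hence some integer $m_0>0$ maps $J(\cW[1/p])$ into the formal group $\widehat J(p\cW)$ and kills the component groups at all primes. Corestrict the Kummer class of $m_0(\by-\infty)$ from $L_n$ to $K$, with coefficients twisted by $\eta\Psi_n^{-1}$. At $v\in S$ with $v\nmid p$, the result is trivial on the inertia group of $K_1$. After multiplying by a fixed non-zero integer and passing to the limit, we get a class $\kappa_\Psi$ over $\cR$ which is unramified at these $v$.

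Now specialize to a point of characteristic zero. The logarithm identifies $\widehat J(p\cW)\otimes\cO_k$ with $\cW\otimes_{\ZZ_p}\cO_k$. By Lang's theorem, the module
$$Z_l:=\bigl(\widehat J(p\cW)\otimes(\cO_k/p^l)(\eta\Psi^{-1})\bigr)^{{\rm Fr}_\fp=1}$$
is cyclic for each $l$. Let $\cK\subset H^1(K_\fp,W)$ be spanned by the integral classes whose restriction to $I_\fp$ lies, modulo each $p^l$, in the Kummer image of $Z_l$. By compactness, any two such classes have a non-trivial linear combination which vanishes on $I_\fp$. It is then zero in $H^1(K_\fp,W)$, since $W^{I_\fp}=0$. So $\dim\cK\leq1$.

The extension $L_n/K$ is unramified at $\fp$. Up to a fixed factor, the restriction of our $n$-th class to $I_\fp$ is therefore the Kummer class of
$$\sum_\sigma m_0(\sigma\by-\infty)\otimes\eta\Psi_n^{-1}(\sigma).$$
Hence ${\rm loc}_\fp\kappa_\Psi\in\cK$. Suppose that ${\rm loc}_\fp\kappa_\Psi=0$. Since the Kummer map is injective, a fixed multiple of this point is divisible by any given power of $p$ for $\cU$-almost all $n$. By (\ref{log}) and (\ref{sum}), $\sL'_\Psi$ then vanishes at our point.

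\emph{Step 4: conclusion.} Suppose that the point is good, that $\sL'_\Psi\neq0$ there, and that $0\neq b\in\Sel(W)$. By Step 3, ${\rm loc}_\fp\kappa_\Psi$ is a basis of $\cK$. The reciprocity law for $\kappa_\Psi\cup b^c$ shows that $\cK$ is orthogonal to ${\rm loc}_\fp b^c$. Apply Proposition \ref{key}, and choose $t$ so that $B:=\sum t_iB_i$ satisfies $B(\Sel(W),b)=0$ and $B(\kappa_\Psi,b)\neq0$.

Specialize $\kappa_{\Psi'}$ at $y=\varepsilon t$ to get a cocycle $a+\varepsilon a'$. The deformation is locally trivial at $S$. So, by Step 3, both $a$ and $a'$ are unramified at the places of $S$ prime to $p$ and lie in $\cK$ at $\fp$. Proposition \ref{key}(ii) now gives $B(a,b)=0$. On the other hand $\sL'_{\Psi'}\neq0$ at our point by (\ref{forget}), so ${\rm loc}_\fp a\neq0$. Thus $a\in k^\times\kappa_\Psi+\Sel(W)$ and $B(a,b)\neq0$, a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{thm div}}\label{sec div}

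We may assume that $\sL\neq0$. Above a classical $z$, the points of characteristic zero which are not good lie in the loci $\{x_1=\cdots=x_d=0\}$ and $\{x_i=P_u=0\}$. These have codimension at least two in $\Spec\cR[1/p]$, since $d\geq2$ and $P_0(z)\neq0$.

\emph{Step 1: $s_\Psi$ is even for every $\Psi$.} Choose a classical $z$ with $\sL(z)\neq0$. Then $\sL_\Psi(z)\neq0$ by (\ref{forget}), so $\sL'_\Psi$ is non-zero at some good point. Apply Proposition \ref{heeg} and Lemma \ref{parity}.

\emph{Step 2: for every classical $z$ and every $\Psi$, the element $\sD_\Psi(z)$ divides $\sL_\Psi(z)^2$ in $\cR[1/p]$.} In the limit Selmer complex, replace the conditions at the places $v\in S$ prime to $p$ by the unramified ones. As $\Psi$ is unramified at these places, the resulting complex $C_\Psi$ over $\cR[1/p]$ is perfect and commutes with base change. By Remark \ref{rem euler} its determinant is $\sD'_\Psi:=\sD_\Psi(z)/P_z^2$. At a good point it has cohomology only in degrees $1$ and $2$, of equal dimension, and $H^1=\Sel(W)$.

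Since $\cR[1/p]$ is normal, it is enough to prove $\sD'_\Psi\mid(\sL'_\Psi)^2$ in the local ring at each good point. We may enlarge $\cO$ to $\cO_k$. Put $\nu:=\dim\Sel(W)$, which is even by Step 1. If $\nu=0$, then $\sD'_\Psi$ is a unit there. Otherwise pass to the system $\Psi'$ of Proposition \ref{key}. By (\ref{forget}) it suffices to prove the divisibility for $\Psi'$, in the local ring at the point with $y=0$.

Over this regular local ring, $C_{\Psi'}$ is given by a $\nu\times\nu$ matrix which vanishes at the closed point. The kernel of its derivative in the direction $y=\varepsilon t$ consists of the Selmer classes which lift to that deformation. The determinant of the derivative is a form of degree $\nu$ in $t$. By Corollary \ref{bock}, it vanishes over $\overline k$ only where the Pfaffian of $\sum t_iB_i$ on $\Sel(W)$ does. This Pfaffian is an irreducible polynomial of degree $\nu/2$, since the $B_i$ span all alternating forms. So the leading form of $\sD'_{\Psi'}$ along the $y$-directions is a non-zero constant times the square of an irreducible polynomial. Consequently $\sD'_{\Psi'}$ has at most two prime factors in the local ring, counted with multiplicity.

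Each prime factor defines an irreducible hypersurface in $\Spec\cO[[x,y]][1/p]$. This scheme is Jacobson, so good closed points are dense in the hypersurface. At these points $\Sel(W)\neq0$, and therefore $\sL'_{\Psi'}=0$ by Proposition \ref{heeg}. So each prime factor divides $\sL'_{\Psi'}$, and $\sD'_{\Psi'}$ divides $(\sL'_{\Psi'})^2$.

\emph{Step 3: there is a $\Psi$ with $\sD_\Psi\not\equiv0\pmod{\fm_\cA}$.} For the initial system, consider the point with $k=\FF((X))$ given by $\cA\to\FF$ and $x_1=x_2=X$. For $v\in S$ the value $\Psi({\rm Fr}_v)=(1+X)^{\pm2}$ is transcendental over $\FF$, so $H^0(K_v,W)=0$. The point is therefore good, the local cohomology away from $p$ vanishes, and $\Sel(W)$ is the kernel of $\Delta_\Psi$ over $k$.

Some form in $\mathcal B$ is non-degenerate on $\Sel(W)$. If $\overline\rho$ is irreducible, this follows from Step 1. If $W=W_1\oplus W_2$, it follows from
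$$\dim H^1_\Sigma(W_1)=\dim H^2_\Sigma(W_1)=\dim H^1_\Sigma(W_2),$$
where the second equality is duality. Pass to $\Psi'$. By Corollary \ref{bock}, the derivative of $\Delta_{\Psi'}$ in the corresponding direction maps its kernel isomorphically onto its cokernel. So $\sD_{\Psi'}$ is non-zero in $\FF[[X,y]]$.

\emph{Step 4: Weierstrass division.} Take $\Psi$ as in Step 3. As in Noether normalization, there is a substitution $x_i=X^{e_i}$ after which $\sD_\Psi\in\cA[[X]]$ is still non-zero modulo $\fm_\cA$. Write
$$\sL_\Psi^2=Q\cdot\sD_\Psi+Q',$$
with $Q\in\cA[[X]]$ and with $Q'\in\cA[X]$ of degree less than the Weierstrass degree of $\sD_\Psi$. By Step 2 and the uniqueness of Weierstrass division, $Q'$ vanishes at every classical point. Hence $Q'=0$. Put $X=0$ and use (\ref{forget}). Since $P_0$ is not a zero divisor, we get $\sL^2\in\sD\cA$. \qed

\subsection{Local epsilon elements and comparison of periods}\label{sec descent}

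\begin{proof}[Proof of Theorem \ref{thm descent}]
Let $T$ and $V$ be as in \S\ref{sec ETNC}, and let $\sL_T,\sD_T\in\cO[G]$ be the specializations of $\sL,\sD$. By (nv) and Proposition \ref{interp}, $\sL_T$ is invertible in $F[G]$. By Theorem \ref{thm div} so is $\sD_T$, and $\rgamma_\Sigma(V)$ is acyclic. Its $H^1$ is $H^1_f(K,V)$ and its $H^2$ is dual to $H^1_f(K,V^\ast(1))$. This proves the first claim, and gives
\begin{equation}\label{dets}
{\det}^{-1}_{\cO[G]}\rgamma(G_{K,S},T)\otimes\bigotimes_{v\in\Sigma}{\det}_{\cO[G]}\rgamma(K_v,T)=\sD_T\cdot\cO[G]\subset F[G].
\end{equation}

Put $\gamma_v:=\sum_\psi\gamma_v(f,\chi\psi)e_\psi$ and $\Gamma_j:=\Gamma(j+r)\Gamma(j-r+1)$. Kato's local epsilon conjecture \cite[\S3]{FK} is a theorem for $v\nmid p$ \cite{yasuda}, and for representations of rank two at $\fp$ \cite{nakamura}, \cite{RJ}. In view of the local vanishing in \S\ref{sec ETNC}, it says that $\cO_{\CC_p}\otimes_\cO\det\rgamma(K_v,T)$ has the following basis over $\cO_{\CC_p}[G]$ (compare \cite[Prop.~3.3]{sano}).
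\begin{itemize}
\item For $v\neq\fp$, where $\rgamma(K_v,V)$ is acyclic, the element $\gamma_v$.
\item For $v=\fp$, the linear form $\Gamma_j\gamma_\fp\cdot t_{\rm dR}^{1-2j}\,{\rm can}\circ\exp^\ast$ on $\bigwedge^2H^1(K_\fp,V)$.
\end{itemize}
Here $t_{\rm dR}$ is Fontaine's period, ${\rm can}$ is the comparison between $\bigwedge^2D_{\rm dR}(V)$ and $\bigwedge^2V$ over $B_{\rm dR}$, and $\bigwedge^2T$ is identified with $\cO[G]$.

Next we compute the periods, in a way that does not involve the class number. The element $\Omega_{\gamma,\delta}^{-1}\delta^\ast$ is unchanged when $\delta$ is rescaled, so we may use a basis $\delta$ defined only over $\overline\QQ$. The motive $\bigwedge^2_{\cF[G]}\cM$ is the product of $M(\chi^2)(1)$ with an Artin motive. Over a finite extension of $K$ it is therefore isomorphic to
$$h_1(A)^{\otimes_K4j}(1-2j)\otimes_K\cF[G];$$
see \cite[Chap.~I]{scha}. Scale the isomorphism by an element of $\cF[G]^\times$ so that $\gamma$ corresponds to $(2\pi i)^{1-2j}\gamma_A^{\otimes4j}$, and let $\delta^\ast$ correspond to $\omega_A^{\otimes4j}$. Then $\Omega_{\gamma,\delta}$ equals $\Omega_\infty^{4j}(2\pi i)^{1-2j}$, up to a scalar $p$-adic unit which depends on normalizations.

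Since $A$ is ordinary, its formal group over $\cW$ is isomorphic to $\widehat{\mathbb G}_m$. So the $p$-adic integral of $\omega_A$ over $\gamma_A$ is $t_{\rm dR}\Omega_p$ with $\Omega_p\in\cW^\times$, as in \cite[\S3.3]{sano}. Hence $t_{\rm dR}^{1-2j}{\rm can}(\delta^\ast)$ is $\Omega_p^{4j}$ times a basis of $\bigwedge^2T$.

Let $\mathfrak b$ be a basis of $\det^{-1}\rgamma(G_{K,S},T)$, and write $\vartheta(\mathfrak b)=\beta\delta^\ast$. Up to $\cO_{\CC_p}[G]^\times$, formula (\ref{dets}) and Proposition \ref{interp} give
$$\sD_T\sim\Gamma_j\prod_{v\in\Sigma}\gamma_v\cdot\beta,\qquad\sL_T^2\sim\Gamma_j\prod_{v\in\Sigma}\gamma_v\cdot\frac{L_S(\cM,0)}{\Omega_{\gamma,\delta}}.$$
For the second relation, note that $\sum_\psi C\chi\psi(\varsigma)e_\psi$ is a scalar unit times an element of $G$. So $\fz=w\,g_T\,\mathfrak b$ with $w\in\cO_{\CC_p}[G]^\times\cap F[G]=\cO[G]^\times$.
\end{proof}

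\subsection{Eisenstein primes}\label{sec eis}

Suppose that $\overline\rho$ is reducible. It suffices to find one point $\cA\to\cO$ at which $\sL^2\sim\sD\neq0$. We take an Eisenstein series, and reuse the letters $r,j,\chi$.

Choose $r\geq2$ and a Dirichlet character $\nu$, of order and conductor prime to $p$, such that $\rho_1:=\nu\cyc^r\oplus\nu^{-1}\cyc^{1-r}$ lifts $\overline\rho$. This representation is modular, so it is a point of $R$ by Proposition \ref{family}. Multiply the Teichm\"uller lift of $\overline\chi$ by a character of $\Gamma$ to get a Hecke character $\chi$ of type $(j,-j)$, with $j>r$ and conductor prime to $p$. Put $\xi:=\nu\cyc^r\chi$, of type $(j+r,r-j)$. Then $T:=\rho_1\otimes\chi^{-1}=T_1\oplus T_2$, where $T_1=\cO(\xi^{-1})(1)$ and $T_2$ is conjugate to $T_1^\ast(1)$. By duality $\sD_\Sigma(T)\sim\sD_\Sigma(T_1)^2$. Put
$$L^{\rm alg}:=\Gamma(j+r)(2\pi)^{j-r}\Omega_\infty^{-2j}L(\xi^{-1},0),\qquad P:=\prod_{v\in\Sigma\setminus\{\fp\}}P_v(T).$$
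As $r\geq2$, the Euler product converges and $PL^{\rm alg}\neq0$. As $j>r$, the Euler factors at $p$ which occur below are units. We show that
\begin{equation}\label{eis}
\sL_\Sigma(\rho_1,\chi)\sim PL^{\rm alg}\sim\sD_\Sigma(T_1).
\end{equation}

Let $\phi_0$ be the finite part of $\phi_\chi$. Let $\nu_1=\nu\phi_0$ and $\nu_2=\nu^{-1}\phi_0$ be primitive, of conductors $N_1$ and $N_2$. Then $\Phi(\rho_1)_\phi$ is obtained from $\theta^{j-r}h$ by removing the terms not prime to $S$, where $h$ is the Eisenstein series with $a_n(h)=\sum_{dd'=n}\nu_1(d)d^{2r-1}\nu_2(d')$. So $\sL_\Sigma\sim P\cdot\Per_\chi(\theta^{j-r}h)$. Up to a $p$-adic unit, the $(j-r)$-th Maass-Shimura derivative of $h$ at $\tau$ is
$$\frac{\Gamma(j+r)}{(2\pi)^{j+r}({\rm Im}\,\tau)^{j-r}}\sum_{\alpha=mN_1\tau+n\neq0}\nu_1^{-1}(n)\nu_2(m)\frac{\overline\alpha^{\,j-r}}{\alpha^{j+r}}.$$
At the CM point attached to an ideal $\mathfrak a$, the residues of $n$ and $m$ are fixed multiples of those of $\alpha$ and $\overline\alpha\,{\rm N}\mathfrak a$. With the weight given to that point in $\Per_\chi$, the summand becomes a fixed unit times $\xi^{-1}(\alpha\mathfrak a)$. Multiplying by $(2\pi i/\Omega_\infty)^{2j}$ and summing over ideal classes, we get $\Per_\chi(\theta^{j-r}h)\sim L^{\rm alg}$. This is Damerell's formula as used in \cite{katz}, and it proves the first half of (\ref{eis}).

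For the second half, let $\Gamma_K$ be the Galois group of the $\ZZ_p^2$-extension of $K$. We use the two-variable main conjecture \cite{rubin}, \cite{rubin2}, \cite{JLK}. It states that the dual of the Selmer group of $(F/\cO)(\xi)$ over this extension, with no condition at $\fp$ and unramified conditions elsewhere, is torsion with characteristic ideal generated by the Katz $p$-adic $L$-function twisted by $\xi$. The value of that function at the trivial character is $L^{\rm alg}$ up to a unit \cite[Thm.~II.4.14]{dS}.

Now let $T_1$ vary over $\cO[[\Gamma_K]]$. The decomposition groups above $p$ are open in $\Gamma_K$, so the local invariants there contribute only pseudo-null modules. By Poitou-Tate duality and Remark \ref{rem euler}, $\sD_\Sigma$ of this deformation is the Katz function times Euler factors. At the trivial character these factors become
$$\prod_{v\in\Sigma\setminus\{\fp\}}P_v(T_1)P_{\overline v}(T_1^\ast(1))=P.$$
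As $\sD_\Sigma$ commutes with base change, (\ref{eis}) follows. This proves Theorem \ref{thm unit} in case (a). \qed

\subsection{The semistable case}\label{sec ss}

Assume (b). By \S\ref{sec eis} we may suppose that $\overline\rho$ is irreducible; it is then absolutely irreducible on $G_K$. The lower bound of \cite{CLW} needs a non-split prime in the level, which (spl) forbids. We raise the level at an inert prime and transport the bound back modulo $\varpi$, in two variables.

Choose a prime $\ell_0\notin S$ whose Frobenius acts as $c$ on $K$ and on $\overline\rho$. It is inert in $K$, and $a_{\ell_0}(f_0)\equiv\ell_0+1\equiv0$. By Ribet's theorem \cite{ribet}, $\overline\rho$ comes from a newform $f_1$ of weight two and trivial character whose level divides $N_0\ell_0$ and is divisible by $\ell_0$. Put $S':=S\cup\{\ell_0\}$.

Let $\cO^{\rm ur}$ be the compositum of $\cO$ and $\cW$, and put $\Lambda_K:=\cO^{\rm ur}[[\Gamma_K]]$. Write $\Gamma^+$ for the kernel of $\Gamma_K\to\Gamma$, and $\cO^{\rm ur}[[\Gamma^+]]=\cO^{\rm ur}[[Y]]$, so that $Y=0$ is the anticyclotomic line. Let $\boldsymbol\xi$ be the product of the tautological character of $\Gamma_K$ and the Teichm\"uller lift of $\overline\chi$. For $i=0,1$, let $\cD_i\in\Lambda_K$ be the determinant $\sD_{\{\fp\}}(T_{f_i}(1)\otimes\boldsymbol\xi^{-1})$, formed with $G_{K,S'}$. Let $\cL_i\in{\rm Frac}(\Lambda_K)$ be the Rankin-Selberg $p$-adic $L$-function of \cite[\S1]{CLW}, with the Euler factors at $S'$ removed. At a critical character $\xi$ it takes the value $\gamma_\fp L_{S'}(f_i,\xi^{-1},1)$, multiplied by gamma values and CM periods as in Proposition \ref{interp}.

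\begin{theorem}[{Castella-Liu-Wan \cite[Thm.~8.2.1]{CLW}}]\label{CLW}
Let $f_1$ have weight two, trivial character, and square-free level prime to $p$ and divisible by a prime not split in $K$. Suppose that its Satake parameters at $p$ are distinct, that $\overline\rho_{f_1}|_{G_K}$ is irreducible, and that $2$, $p$ and the primes in the conductor of $\overline\chi$ split in $K$. Then $b\,\cD_1\in\cL_1\Lambda_K$ for some non-zero $b\in\cO^{\rm ur}[[Y]]$.
\end{theorem}

In \cite{CLW} this is stated for the characteristic ideal of the Selmer group. The form above follows by duality and Remark \ref{rem euler}, since removing Euler factors multiplies both sides by the same element. The Satake parameters are always distinct in weight two \cite{CE}, so the theorem applies to our $f_1$.

\begin{lemma}\label{congr}
There is $H\in\Lambda_K$, non-zero modulo $(\varpi,Y)$, such that $H\cL_0$ and $H\cL_1$ lie in $\Lambda_K$ and agree modulo $\varpi$ up to a unit. The same $H$ makes the $S$-imprimitive function of $f_0$ integral.
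\end{lemma}

\begin{proof}
Write $\boldsymbol\xi=\boldsymbol\eta^{-1}\boldsymbol\phi$, with $\boldsymbol\phi$ a character of $G_\QQ$ and $\boldsymbol\eta$ unramified at $\Sigma$. Let $\mathbf g$ be the CM Hida family attached to $\boldsymbol\eta$, with coefficients in a one-variable Iwasawa algebra $\mathbb I$. Its tame character is primitive.

Hida's Rankin-Selberg measure \cite[\S5]{hidameasure} is the coefficient of $\mathbf g$ in an ordinary $\Lambda_K$-adic cusp form with the tame level and character of $\mathbf g$. That form is obtained from $\sum_{(n,S')=1}a_n(f_i)q^n$ by twisting, multiplying by an Eisenstein family, and taking a trace and the ordinary projection. These operations are linear and integral, so the forms for $f_0$ and $f_1$ are congruent modulo $\varpi$.

The period in Hida's measure is the Petersson norm of $\mathbf g$. By \cite[\S7]{HT} and the class number formula, $\cL_i$ is, up to a unit, the product of Hida's measure, the class number $h_K$ and an anticyclotomic Katz measure; see also \cite[\S5.3]{JSW}. It is therefore enough to show that the congruence ideal of $\mathbf g$ contains $h_KH$ for some $H\in\mathbb I\setminus\varpi\mathbb I$. Such an $H$ is non-zero modulo $(\varpi,Y)$, because $\boldsymbol\eta$ still has infinite order there.

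We follow the argument of Hida-Tilouine \cite{HT2}, at the prime $\varpi$ only. Let $\fh$ be the ordinary cuspidal Hecke algebra of this tame level and character, which is reduced. Let $\fP$ be the kernel of $\fh\to\mathbb I/\varpi$. Modulo $\fP$, the characters $\boldsymbol\eta$ and $\boldsymbol\eta^c$ differ on $G_{K_\fp}$. Over the completion of $\fh_\fP$, write the Galois representation in a basis which diagonalizes an element of $G_{K_\fp}$ separating them. By ordinarity, one off-diagonal entry vanishes on $G_{K_\fp}$. Let $I$ be the ideal generated by its values on $G_K$.

If $I\neq0$, a non-zero linear form on $I/\fP I$ gives a non-zero class, trivial at $\fp$, in the cohomology of $G_{K,S}$ with values in $(\boldsymbol\eta/\boldsymbol\eta^c)^{\pm1}$ over ${\rm Frac}(\mathbb I/\varpi)$. As in \S\ref{sec eis}, the determinant $\sD_{\{\fp\}}$ of this character is a Katz measure, restricted to the anticyclotomic line, times Euler factors at split primes. It is non-zero modulo $\varpi$ by Hida's theorem on the $\mu$-invariant \cite{hidamu}. So no such class exists, and $I=0$.

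Thus every component through $\fP$ has complex multiplication by $K$. The tame level and character determine its Hecke character on inertia away from $p$, and the weight determines it on inertia at $p$. So it differs from $\mathbf g$ by a character of the $p$-part ${\rm Cl}_p$ of the class group. The corresponding localization of the base change of $\fh$ to $\mathbb I$ is therefore a quotient of $\mathbb I_{(\varpi)}[{\rm Cl}_p]$. In that ring the idempotent of $\mathbf g$ has denominator $\#{\rm Cl}_p$, as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm unit} in case {\rm (b)}]
Let $\cL$ and $\cD$ be the analogues of $\cL_0$ and $\cD_0$ with $S$ in place of $S'$. They are obtained by dividing by the same Euler factor at $\ell_0$, which is non-zero modulo $\varpi$. Specialize $\sL,\sD,g$ to $\cO[[\Gamma]]$ along $f_0$. By Proposition \ref{interp} for one fixed $j$, and by Remark \ref{rem euler}, the restrictions of $\cL$ and $\cD$ to $Y=0$ differ from $\sL^2$ and $\sD$ by units and by the same ratio of Euler factors at $\Sigma\setminus\{\fp\}$. These factors are non-zero modulo $\varpi$. So is $\sL$, by Hsieh's theorem that the $\mu$-invariant vanishes when $\overline\rho|_{G_K}$ is absolutely irreducible and the conductor is split \cite{hsieh}. Writing a bar for reduction modulo $\varpi$, we conclude that $\overline\cL$ is a unit at the prime $(Y)$.

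By Lemma \ref{congr}, $\cL_1$ is then a unit at $(\varpi)$. So in Theorem \ref{CLW} we may assume $\overline b\neq0$, that is, $\overline b\sim Y^m$ for some $m$. We have $\overline\cD_1\sim\overline\cD_0$ by Lemma \ref{lem sel}(i), and $\overline\cL_1\sim\overline\cL_0$ by Lemma \ref{congr}. Cancelling the Euler factor at $\ell_0$ gives $Y^m\overline\cD/\overline\cL\in\Lambda_K/\varpi$. As $\overline\cL$ is a unit at $(Y)$, it follows that $\overline\cD/\overline\cL\in\Lambda_K/\varpi$. Putting $Y=0$, we find that $\overline\sL^2$ divides $\overline\sD$. Since $\overline\sL^2=\overline g\,\overline\sD\neq0$, the element $g$ is a unit.
\end{proof}

\subsection{Completion of the proof}\label{sec end}

\begin{proof}[Proof of Theorems \ref{main1} and \ref{main2}]
Take $S$ large enough for all the forms and characters involved. Theorem \ref{main1}(i) is contained in Theorem \ref{thm descent}. As $\cA$ is local, that theorem also shows that $\ETNC(f,\chi,L)$ is true if and only if $g(\overline\rho,\overline{\chi\psi})$ is a unit for every $\psi$. This gives Theorem \ref{main1}(ii) and, with Theorem \ref{thm unit}, Theorem \ref{main2}.

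For Theorem \ref{main1}(iii), specialize $\cA$ to $\cO[[\Gamma]]$ along $f'$, and let $P$ be the product of the Euler factors at $\Sigma\setminus\{\fp\}$. The BDP $p$-adic $L$-function is the square of the sum $\Per$ for the form depleted only at $p$ \cite[\S3]{CH}. So $\sL^2\sim P^2L_\fp^{\rm BDP}$. By Remark \ref{rem euler}, $\sD$ is $P^2$ times the determinant of the Selmer complex in \cite[Conj.~2.5]{sano}. That conjecture thus says that $\sL^2\sim\sD\neq0$ in $\cO[[\Gamma]]$, and it implies that $g(\overline\rho,1)$ is a unit.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor1}]
Part (i) is Theorem \ref{main2}(b) with $f_0=f$. In (ii), Theorem \ref{main2}(a) lets us assume that $E[p]$ is irreducible. Burungale-Castella-Skinner \cite[\S1.2]{BCS} then prove the BDP main conjecture after inverting $p$. So the image of $g$ in $\cO[[\Gamma]]$ is a unit times a power of $\varpi$. It divides $\sL^2$, which is non-zero modulo $\varpi$ by \cite{hsieh}. Hence $g$ is a unit.
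\end{proof}

\begin{proof}[Proof of Corollary \ref{cor2}]
Keep $\Sigma\setminus\{\fp\}$, $\gamma_A$ and $\omega_A$ fixed as $p$ varies, which is possible for almost all $p$. By Proposition \ref{interp}, $\sL_\Sigma(T_f(r),\chi)^2$ is a unit times a fixed non-zero algebraic number times
$$(1-a_p\chi^{-1}(\barfp)p^{-r}+\chi^{-2}(\barfp)p^{-1})^2.$$
This factor is a unit, since $\chi^{-1}(\barfp)$ has valuation $j>r$. So for almost all split $p$ the element $\sL$ is a unit, and then so is $g$.
\end{proof}

\end{document}
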